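\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wh}{\widehat}

\title[Permutation gauging by characters]{A short proof of the fusion rules for $\mathbb{Z}/2\mathbb{Z}$ permutation gauging}
\author{Claude}
\date{Autonomous unpublished manuscript}

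\begin{document}

\begin{abstract}
This note gives a short proof of the formulas of Edie-Michell, Jones and Plavnik for the fusion rules of the $\Zt$ permutation gauging of a modular category. The proof applies whether or not the category has non-trivial invertible objects. It uses the characters of the Grothendieck ring that come from the double braiding, and needs neither a model of the crossed extension nor generalized Frobenius--Schur indicators.
\end{abstract}

\maketitle

\section{Introduction}

To gauge the action of a finite group $G$ on a modular category, one enlarges the category to a $G$-crossed braided extension and then passes to equivariant objects. The extension is usually obtained from obstruction theory \cite{ENO}, which says little about its structure maps. The fusion rules of the gauged category depend on those maps, and so they can be hard to find.

A basic case is the action of $\Zt$ that exchanges the factors of $\cC\boxtimes\cC$, where $\cC$ is modular. Here extensions always exist \cite{BS,GJ}. The corresponding construction in conformal field theory is the permutation orbifold, for which modular data and fusion rules were found in \cite{BHS,Ban,KLX}.

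Edie-Michell, Jones and Plavnik \cite{EJP} proved the categorical fusion rules when $\cC$ has no non-trivial invertible objects. They identify the twisted sector with an explicit module category, compute part of the tensorator of the action, and turn the resulting braid into a rotation. The eigenvalues of the rotation are then obtained from generalized Frobenius--Schur indicators \cite{NS,BJT}. Liu and Ruan \cite{LR} removed the hypothesis on invertible objects. They construct an extension from a planar algebra and compute the modular data of its equivariantization.

We prove the same formulas, for every modular $\cC$ and every extension, in \textbf{Theorem~\ref{thm:main}}. The proof never determines a structure map of the extension. Each simple twisted object $W$ of the gauged category gives a character of the Grothendieck ring. By the balancing equation, the value of this character on a twisted object $V$ can be read from the twist of $V\otimes W$. That product is untwisted, so its twist is computed in $\cC\boxtimes\cC$. These characters diagonalize the only unknown matrix in the fusion rules. The twisted sector enters at the level of morphisms in just two short calculations, Lemmas~\ref{lem:pivotal} and~\ref{lem:twist}. Apart from textbook material we quote two general results: the components of a graded fusion category are invertible bimodules, and a trivial M\"uger center implies an invertible $S$-matrix.

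Several ingredients have earlier sources. Reaching the fusion rules through the $S$-matrix of the gauged theory is the strategy of \cite{BHS,KLX,LR}, and the twists in Lemma~\ref{lem:twist} appear there. Indexing twisted objects by characters is an instance of Deshpande's theory of crossed $S$-matrices \cite{Des}. The fusion rules of the extension are due to Barmeier and Schweigert \cite{BS}; see also \cite{BJ,Del}. Traces and pivotal structures on extensions are studied in general in \cite{Des,CJN}. We prove what we need of all this directly. The two easy items of the theorem are proved as in \cite{EJP}.

Section 2 fixes notation and treats the untwisted sector. Section 3 puts a pivotal structure on the gauged category. Section 4 finds the simple objects and fusion rules of the extension, and Section 5 proves the theorem. Section 6 works out the pointed case.

\section{Preliminaries}

We work over $\mathbb{C}$, suppress associativity and unit constraints, and refer to \cite{EGNO} for background. For a fusion category $\cB$ we write $\cB(U,V)$ for a morphism space and $K(\cB)$ for the complexified Grothendieck ring.

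\subsection*{Traces of the double braiding}

Let $\cB$ be a braided fusion category with a pivotal structure, not necessarily spherical. All traces are left traces, and $\tr_U$ is the partial trace over a leftmost tensor factor $U$. Put
\begin{align*}
d(U)&=\tr(\id_U), & \theta_U&=\tr_U(\br_{U,U}),\\
\mu_{U,V}&=\br_{V,U}\br_{U,V}, & s(U,V)&=\tr(\mu_{U,V}).
\end{align*}
By cyclicity of the trace, $s$ is a symmetric bilinear form on $K(\cB)$. The twist $\theta$ is a natural automorphism of the identity, viewed as a scalar on simple objects. It satisfies the balancing equation \cite[Section 3.3]{TV}
\begin{equation}\label{eq:bal}
\theta_{U\otimes V}=(\theta_U\otimes\theta_V)\,\mu_{U,V}.
\end{equation}
If $V$ is simple, then $d(V)\neq0$ and $\tr_U(\mu_{U,V})$ is the scalar
\[
h_V(U)=s(U,V)/d(V).
\]
We use three properties of these functions.

\begin{enumerate}
\item[(H1)] \emph{Each $h_V$ is a character of $K(\cB)$.} Indeed, the hexagon axioms give $\tr_U(\mu_{U\otimes W,V})=h_V(U)\,\mu_{W,V}$.
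\item[(H2)] \emph{If the M\"uger center of $\cB$ is trivial, then the $h_V$ are linearly independent, and hence are all the characters of $K(\cB)$.} This is \cite[Proposition 3.7]{DGNO}, which does not assume sphericality; the matrix called $\tilde S$ there has entries $h_V(U)/d(U)$.
\item[(H3)] \emph{If $U$ is simple and $d(U^*)=d(U)$, then $h_{V^*}(U)=h_V(U^*)$.} The fusion matrices of $U$ and $U^*$ are commuting transposes, so every character takes conjugate values on $U$ and $U^*$. Thus $h_V(U)/d(U)=h_U(V)/d(V)$ is conjugated when either $U$ or $V$ is dualized.
\end{enumerate}

\subsection*{Modular data}

Fix a modular category $\cC$, with fusion coefficients $N_{XY}^Z$. The letters $P,Q,R,W,X,Y,Z$ now denote simple objects of $\cC$. In $\cC$ we write $d_X$ for $d(X)$ and $\chi_X$ for $h_X$. Define matrices
\begin{align*}
S_{XY}&=s(X,Y^*)/\sqrt{\dim\cC}, & T&=\diag(\theta_R),\\
(N_Y)_{QP}&=N_{YQ}^P, & \Delta_Y&=\diag(\chi_R(Y^*))=\diag(S_{YR}/S_{\one R}).
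\end{align*}
Then $S$ is symmetric, $(S^{-1})_{XY}=S_{X^*Y}=S_{XY^*}$, and
\begin{equation}\label{eq:verlinde}
N_Y=S\Delta_YS^{-1},\qquad
\Gamma:=\sum_P d_P\theta_PN_P=p\,ST^{-1}S^{-1},
\end{equation}
where $p=\sum_Pd_P^2\theta_P\neq0$; see \cite[Section 3.1]{BK}. The first identity is the Verlinde formula. The second follows from it, because the trace of \eqref{eq:bal} gives
\[
\theta_R\sum_Pd_P\theta_P\,s(P,R)=\sum_{P,Q}d_PN_{PR}^Q\,d_Q\theta_Q=p\,d_R .
\]

\subsection*{Permutation gauging}

Let $\cD=\cD_0\oplus\cD_1$ be any $\Zt$-crossed braided extension of $\cD_0=\cC\boxtimes\cC$ for the swap action \cite[Definition 4.41]{DGNO}. Thus $\cD_1\neq0$, and the generator $g$ of $\Zt$ acts on $\cD_0$ by exchanging the factors, with identity structure maps. The crossed braiding is a natural isomorphism
\[
c_{U,V}\colon U\otimes V\to g^i(V)\otimes U\qquad(U\in\cD_i,\ V\in\cD)
\]
that extends the braiding of $\cD_0$ and satisfies the crossed hexagon axioms. For $A\in\cD_0$ and $M\in\cD_1$ put
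\[
m_{A,M}=c_{M,A}\,c_{A,M}\colon A\otimes M\to g(A)\otimes M .
\]

The gauged category is the equivariantization $\cE=\cD^{\Zt}=\cE_0\oplus\cE_1$. Its objects are objects $V$ of $\cD$ with an equivariant structure $u_V\colon g(V)\to V$. We write $\bG\colon\cE\to\cD$ for the forgetful functor, and call $V\in\cE$ a \emph{lift} of $\bG(V)$. The braiding $\br_{U,V}$ of $\cE$ is $c_{U,V}$ for $U\in\cE_0$ and $(u_V\otimes\id)c_{U,V}$ for $U\in\cE_1$. Hence
\begin{equation}\label{eq:mono}
\mu_{A,V}=(u_A\otimes\id)\,m_{\bG(A),\bG(V)}\qquad(A\in\cE_0,\ V\in\cE_1).
\end{equation}
In particular the object $\psi=(\one,-\id)$ has double braiding $-1$ with $\cE_1$, while it has double braiding $+1$ with $\cE_0$.

The simple objects of $\cE$ correspond to orbits of simple objects of $\cD$ \cite{BN}. An orbit of size two gives one simple object, fixed by $\psi\otimes-$. A $g$-fixed simple object has exactly two lifts, which are non-isomorphic and are exchanged by $\psi\otimes-$. So the simple objects of $\cE_0$ are
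\[
[X,Y]=X\boxtimes Y\oplus Y\boxtimes X\quad(X\neq Y),\qquad
[X,X]_\pm=(X\boxtimes X,\pm\id),
\]
where the equivariant structure of $[X,Y]$ exchanges the summands. Every simple $M\in\cD_1$ is $g$-fixed, because $g(M)\otimes M^*\cong M^*\otimes M$ contains $\one$. So $\psi\otimes-$ fixes no simple object of $\cE_1$.

If a simple object of $\cE_0$ centralizes $\cE_0$, then its underlying object centralizes $\cC\boxtimes\cC$, so it is $\one$ or $\psi$. Since $\psi$ has double braiding $-1$ with $\cE_1$, the M\"uger center of $\cE$ is trivial.

\begin{lem}\label{lem:untwisted}
The multiplicity of $[X,X]_{\epsilon_X}$ in $[Y,Y]_{\epsilon_Y}\otimes[Z,Z]_{\epsilon_Z}$ is
$\frac12N_{YZ}^X(N_{YZ}^X+\epsilon_X\epsilon_Y\epsilon_Z)$. In particular $[Y,Y]_\pm^*\cong[Y^*,Y^*]_\pm$.
\end{lem}

\begin{proof}
The morphisms between the underlying objects form the space $\cC(X,Y\otimes Z)^{\otimes2}$, on which $g$ acts by the flip. The equivariant morphisms are the symmetric tensors if $\epsilon_X\epsilon_Y\epsilon_Z=1$, and the alternating tensors otherwise. For the last claim take $X=\one$.
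\end{proof}

\section{A pivotal structure on the gauged category}

The spherical structure of $\cC\boxtimes\cC$ is invariant under the swap, so it induces one on $\cE_0$. Traces and twists in $\cE_0$ are therefore those of $\cC\boxtimes\cC$.

We recall from \cite[Theorem 6.1]{ENO} that each component of a faithfully graded fusion category is an invertible bimodule over the trivial component, and that the tensor product induces equivalences $\cE_i\boxtimes_{\cE_0}\cE_j\simeq\cE_{i+j}$. Applying $\cE_1\boxtimes_{\cE_0}-$ to left module functors $\cE_0\to\cE_j$, we get equivalences
\begin{equation}\label{eq:eno}
\cE_j\xrightarrow{\ \sim\ }\operatorname{Fun}_{\cE_0}(\cE_1,\cE_{1+j}),\qquad V\mapsto-\otimes V .
\end{equation}

\begin{lem}\label{lem:pivotal}
The pivotal structure of $\cE_0$ extends to $\cE$.
\end{lem}

\begin{proof}
The double dual $F=(-)^{**}$ is a braided autoequivalence of $\cE$; we suppress its tensorator. Let $a_A\colon A\to F(A)$ be the pivotal structure of $\cE_0$. It makes $F|_{\cE_1}$ a left $\cE_0$-module functor. By \eqref{eq:eno} there are $J\in\cE_0$ and a natural isomorphism $b_V\colon V\otimes J\to F(V)$ on $\cE_1$ with $b_{A\otimes V}=a_A\otimes b_V$ for $A\in\cE_0$. Naturality of $b$ and of $\mu$ gives
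\[
b_{A\otimes V}(\mu_{A,V}\otimes\id_J)
=\mu_{F(A),F(V)}(a_A\otimes b_V)
=b_{A\otimes V}\,\mu_{A,V\otimes J}.
\]
Since
\[
\mu_{A,V\otimes J}=(\br_{V,A}\otimes\id_J)(\id_V\otimes\mu_{A,J})(\br_{A,V}\otimes\id_J),
\]
it follows that $J$ centralizes $\cE_0$. For simple $V\in\cE_1$ we have $V\otimes J\cong V^{**}\cong V$, so $J$ is simple and is not $\psi$. We may therefore take $J=\one$, and we extend $a$ to $\cE$ by setting $a_V=b_V$ on $\cE_1$.

It remains to make $\kappa_{U,V}=a_{U\otimes V}^{-1}(a_U\otimes a_V)$ the identity for all $U,V\in\cE$. By construction it is the identity when $U\in\cE_0$. Since $F$ is braided, naturality gives
\begin{equation}\label{eq:kappa}
\kappa_{V,U}\br_{U,V}=\br_{U,V}\kappa_{U,V},
\end{equation}
so it is also the identity when $V\in\cE_0$. Now let $V\in\cE_1$ be simple. We have $\kappa_{A\otimes U,V}=\id_A\otimes\kappa_{U,V}$ for $A\in\cE_0$, so $\kappa_{-,V}$ is a module automorphism of $-\otimes V\colon\cE_1\to\cE_0$. By \eqref{eq:eno} it is a scalar $k_V\neq0$. By \eqref{eq:kappa} all the $k_V$ have the same value $k$. Multiplying $a$ by $k^{-1/2}$ on $\cE_1$ makes it monoidal.
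\end{proof}

We fix such an extension. Then \eqref{eq:bal} and (H1)--(H3) apply to $\cE$.

\section{The $\Zt$-crossed braided extension of $\cC\boxtimes\cC$}

Let $V$ be a lift of a simple object $M\in\cD_1$. For simple $U\in\cE$, (H1) gives $s(\psi\otimes V,U)=h_U(\psi)\,s(V,U)$. As $d(\psi)=1$, this means that
\begin{equation}\label{eq:psi}
h_{\psi\otimes V}=h_V\ \text{ on }\cE_0,\qquad h_{\psi\otimes V}=-h_V\ \text{ on }\cE_1 .
\end{equation}
So we may write $d(M)$ for $d(V)$, and $h_M$ for the restriction of $h_V$ to $K(\cE_0)$.

Put $X'=X\boxtimes\one$ and $X''=\one\boxtimes X$. Let $I(X)\in\cE_0$ be $X'\oplus X''$ with the equivariant structure that exchanges the summands. Note that $m_{X',M}$ is an isomorphism $X'\otimes M\cong X''\otimes M$.

\begin{prop}\label{prop:extension}
There is a unique bijection $X\mapsto\wh X$ from $\Irr(\cC)$ to $\Irr(\cD_1)$ such that
\begin{equation}\label{eq:label}
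h_{\wh X}([Y,Y]_+)=\chi_X(Y)\qquad\text{for all }X,Y .
\end{equation}
Extended additively, it satisfies
\[
(X\boxtimes Y)\otimes\wh Z\cong\wh{X\otimes Y\otimes Z},\qquad
d(\wh X)=d_X\,d(\wh\one),\qquad (\wh X)^*\cong\wh{X^*}.
\]
Consequently $\dim\cD(P\boxtimes Q,\wh X\otimes\wh W)=\dim\cC(P\otimes Q,X\otimes W)$.
\end{prop}

\begin{proof}
Let $M\in\cD_1$ be simple, with lift $V$. Since $h_M(\psi)=-1$, the character $h_M$ vanishes on the objects $[X,Y]$ and takes opposite values on $[X,X]_+$ and $[X,X]_-$. Lemma~\ref{lem:untwisted} then gives
\[
h_M([Y,Y]_+)\,h_M([Z,Z]_+)=\sum_XN_{YZ}^X\,h_M([X,X]_+).
\]
By (H2) for $\cC$, there is a unique $\ell(M)\in\Irr(\cC)$ with $h_M([Y,Y]_+)=\chi_{\ell(M)}(Y)$ for all $Y$. The label $\ell(M)$ determines $h_M$, and hence determines $h_V+h_{\psi\otimes V}$ by \eqref{eq:psi}. So $\ell$ is injective, by (H2) for $\cE$.

Define a linear map $\lambda\colon K(\cD_1)\to K(\cC)$ by $\lambda(M)=r_M\,\ell(M)$, where $r_M=d(M)/d_{\ell(M)}\neq0$. Then $s(U,[Y,Y]_+)=s(\lambda(\bG U),Y)$ for all $U\in\cE_1$. Take $U=I(X)\otimes V$, whose underlying object is two copies of $X'\otimes M$. Computing in $\cC\boxtimes\cC$ we have $h_{[Y,Y]_+}(I(X))=2\chi_Y(X)$, so (H1) gives
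\[
s(\lambda(X'\otimes M),Y)=\chi_Y(X)\,s(\lambda(M),Y)=s(X\lambda(M),Y).
\]
As $s$ is non-degenerate on $K(\cC)$, we conclude that
\begin{equation}\label{eq:linear}
\lambda(X'\otimes M)=X\lambda(M).
\end{equation}
Every simple object of $\cC$ occurs in some $X\otimes\ell(M)$, so $\ell$ is surjective. Put $\wh X=\ell^{-1}(X)$.

By \eqref{eq:linear}, the multiplicity of $\wh W$ in $X'\otimes\wh Z$ is $N_{XZ}^W\,r_{\wh Z}/r_{\wh W}$. Since $N_{X\one}^X=N_{X^*X}^{\one}=1$, both $r_{\wh\one}/r_{\wh X}$ and its inverse are positive integers. Thus $r$ is constant. This proves the formula for $d(\wh X)$ and shows that $X''\otimes\wh Z\cong X'\otimes\wh Z\cong\wh{X\otimes Z}$. The formula for $(X\boxtimes Y)\otimes\wh Z$ follows.

Finally, (H3) in $\cE$ and in $\cC$ gives
\[
h_{(\wh X)^*}([Y,Y]_+)=h_{\wh X}([Y^*,Y^*]_+)=\chi_X(Y^*)=\chi_{X^*}(Y),
\]
so $(\wh X)^*\cong\wh{X^*}$. The last claim is now Frobenius reciprocity.
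\end{proof}

\section{Equivariantization}

We tell the two lifts of $\wh X$ apart by their twists. Fix one lift $V$ of $\wh\one$ and let $t$ be its twist. For each $X$ choose a square root $\theta_X^{1/2}$, and put $T^{1/2}=\diag(\theta_X^{1/2})$.

\begin{lem}\label{lem:twist}
The two lifts of $\wh X$ have twists $t\theta_X^{1/2}$ and $-t\theta_X^{1/2}$.
\end{lem}

\begin{proof}
Write $M=\wh\one$ and $m_A=m_{A,M}$. For $A,B\in\cD_0$, the hexagon axioms and the naturality of $c_{B,-}$ give
\begin{align*}
m_{A\otimes B}\,(c_{B,A}\otimes\id_M)
&=(\id_{g(A)}\otimes c_{M,B})(m_A\otimes\id_B)\,c_{B,A\otimes M}\\
&=(\id_{g(A)}\otimes c_{M,B})\,c_{B,g(A)\otimes M}\,(\id_B\otimes m_A)\\
&=(\id_{g(A)}\otimes m_B)(c_{B,g(A)}\otimes\id_M)(\id_B\otimes m_A).
\end{align*}
Take $A=X'$ and $B=g(A)=X''$. Then $c_{B,A}$ is the identity of $X\boxtimes X$, so by \eqref{eq:mono} the left side is $\mu_{[X,X]_+,V}$. Its partial trace over $X\boxtimes X=X''\otimes X'$ is $\chi_{\one}(X)=d_X$, by \eqref{eq:label}. On the right side, the partial trace over $X''$ gives $\theta_X\,m_{X''}m_{X'}$. As $X'\otimes M$ is simple, $m_{X''}m_{X'}$ is a scalar $z$, and the further trace over $X'$ gives $\theta_Xz\,d_X$. Hence $z=\theta_X^{-1}$.

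By \eqref{eq:mono}, $\mu_{I(X),V}$ exchanges $X'\otimes M$ and $X''\otimes M$ through the isomorphisms $m_{X'}$ and $m_{X''}$. So its square is the scalar $\theta_X^{-1}$, and \eqref{eq:bal} gives
\[
\theta_{I(X)\otimes V}^2=\theta_X^2\,t^2\,\theta_X^{-1}=t^2\theta_X .
\]
The simple summands of $I(X)\otimes V$ are lifts of $\wh X$. The two lifts have opposite twists, by \eqref{eq:bal} applied to $\psi$.
\end{proof}

Let $\wh X_\pm$ be the lift of $\wh X$ with twist $\pm t\theta_X^{1/2}$. The simple objects of $\cE$ are thus $[X,Y]$, $[X,X]_\pm$ and $\wh X_\pm$, and tensoring with $\psi$ reverses the subscripts. Write $N^X_{Y^2Z}=\dim\cC(X,Y\otimes Y\otimes Z)$.

\begin{thm}\label{thm:main}
Let $\cC$ be a modular category, let $\cD$ be any $\Zt$-crossed braided extension of $\cC\boxtimes\cC$ for the swap action, and let $\cE=\cD^{\Zt}$. Let $\epsilon_X,\epsilon_Y,\epsilon_Z$ be signs with product $\epsilon$.
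\begin{enumerate}
\item For $X\neq Y$ and every $U\in\cE$,
\[
\dim\cE([X,Y],U)=\dim\cD(X\boxtimes Y,\bG(U)).
\]
\item For all $X,Y,Z\in\Irr(\cC)$,
\[
\dim\cE\big([X,X]_{\epsilon_X},[Y,Y]_{\epsilon_Y}\otimes[Z,Z]_{\epsilon_Z}\big)
=\tfrac12N_{YZ}^X(N_{YZ}^X+\epsilon).
\]
\item For all $X,Y,Z\in\Irr(\cC)$,
\begin{multline*}
\dim\cE\big(\wh X_{\epsilon_X},[Y,Y]_{\epsilon_Y}\otimes\wh Z_{\epsilon_Z}\big)\\
=\frac12\Bigg[N^X_{Y^2Z}+\epsilon\,\frac{\theta_Z^{1/2}}{\theta_X^{1/2}}
\sum_{P,Q}S_{Z^*P}S_{X^*Q}\Big(\frac{\theta_P}{\theta_Q}\Big)^2N_{PQ}^Y\Bigg].
\end{multline*}
\end{enumerate}
\end{thm}

\begin{proof}
Every morphism $X\boxtimes Y\to\bG(U)$ extends uniquely to an equivariant morphism $[X,Y]\to U$, which proves (1). Item (2) is Lemma~\ref{lem:untwisted}.

For (3), fix $Y$ and write in $K(\cE)$
\begin{equation}\label{eq:decomp}
[Y^*,Y^*]_+\otimes\wh X_+=\sum_Z\big(n^+_{XZ}\,\wh Z_++n^-_{XZ}\,\wh Z_-\big).
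\end{equation}
By Frobenius reciprocity and tensoring with $\psi$, the dimension we want is $n^\epsilon_{XZ}$. Applying $\bG$ and Proposition~\ref{prop:extension} gives $n^+_{XZ}+n^-_{XZ}=N^X_{Y^2Z}$. It remains to find the matrix $L=n^+-n^-$.

Fix $W$ and let $h=h_{\wh W_+}$. The object $\wh X_+\otimes\wh W_+$ lies in $\cE_0$, so the trace of its twist can be computed in $\cC\boxtimes\cC$. Using \eqref{eq:bal}, Proposition~\ref{prop:extension} and \eqref{eq:verlinde}, we get
\begin{align*}
t^2\theta_X^{1/2}\theta_W^{1/2}\,d(\wh W)\,h(\wh X_+)
&=\sum_{P,Q}\dim\cC(P\otimes Q,X\otimes W)\,d_P\theta_P\,d_Q\theta_Q\\
&=(\Gamma^2)_{XW^*}=p^2\,(ST^{-2}S)_{XW}.
\end{align*}
(For the second equality, replace $P$ and $Q$ by their duals.) So the vector $(h(\wh X_+))_X$ is a non-zero multiple of column $W$ of the invertible matrix
\[
H=T^{-1/2}ST^{-2}S .
\]
Now apply the character $h$ to \eqref{eq:decomp}. By \eqref{eq:label} and $h(\psi)=-1$, the result is $\chi_W(Y^*)H_{XW}=\sum_ZL_{XZ}H_{ZW}$. This holds for all $X$ and $W$, so $LH=H\Delta_Y$. By \eqref{eq:verlinde},
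\begin{equation}\label{eq:L}
L=H\Delta_YH^{-1}=T^{-1/2}ST^{-2}\,N_Y\,T^2S^{-1}T^{1/2}.
\end{equation}
In entries,
\[
L_{XZ}=\frac{\theta_Z^{1/2}}{\theta_X^{1/2}}\sum_{P,Q}S_{XQ}\,\theta_Q^{-2}\,N_{YQ}^P\,\theta_P^2\,S_{Z^*P}.
\]
Replacing $Q$ by $Q^*$ and using $N_{YQ^*}^P=N_{PQ}^Y$ gives (3).
\end{proof}

\begin{rem}
By Proposition~\ref{prop:extension}, dual objects of $\cE$ have equal dimensions. So our pivotal structure is spherical and $\cE$ is modular. Dual objects then have equal twists, and if we choose $\theta_{X^*}^{1/2}=\theta_X^{1/2}$ we get $(\wh X_\pm)^*\cong\wh{X^*}_\pm$. Together with commutativity and Frobenius reciprocity, Proposition~\ref{prop:extension} and Theorem~\ref{thm:main} therefore give every fusion coefficient of $\cE$.
\end{rem}

\subsection{Comparison with earlier conventions and formulas}

The labels used in \cite{EJP} also satisfy $X'\otimes\wh Z\cong\wh{X\otimes Z}$. Two labelings with this property differ by an invertible object of $\cC$, so under the hypothesis of that paper they agree with ours. The subscripts there are defined by arranging that $g$ is the identity functor on $\cD_1$, with $g^2\cong\operatorname{Id}$ given by $\theta_X$ on $\wh X$, and setting $\wh X_\pm=(\wh X,\pm\theta_X^{1/2})$. Our objects take this form if we identify $g(\wh X)$ with $\wh X$ through $\theta_X^{-1/2}u$, where $u$ is the equivariant structure of $\wh X_+$. In both conventions, the choice of $\theta_X^{1/2}$ only decides which lift is called $\wh X_+$.

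The formulas of conformal field theory use a scalar multiple of the matrix $\mathsf P=T^{1/2}ST^2ST^{1/2}$. Since $S^2$ is an involution commuting with $T$, we have $H=\mathsf P^{-1}T^{1/2}$. So \eqref{eq:L} can also be written
\[
L_{XZ}=\sum_R\frac{(\mathsf P^{-1})_{XR}\,S_{YR}\,\mathsf P_{RZ}}{S_{\one R}},
\]
which corresponds to the sign-dependent term of \cite[Equation 4.38]{BHS}.

\section{An example of permutation gauging}

We finish with a family that the hypothesis of \cite{EJP} excludes. Let $\cC$ be the pointed modular category of a finite abelian group with a non-degenerate quadratic form $q$, so that $d_X=1$ and $\theta_X=q(X)$. Put $\beta(X,Y)=q(X+Y)q(X)^{-1}q(Y)^{-1}$. The sum in Theorem~\ref{thm:main}(3) is
\[
\frac{\beta(X,Y)}{q(Y)^2\dim\cC}\sum_P\beta(Z+2Y-X,P)=\delta_{X,Z+2Y}\;q(Y)^2\beta(Y,Z).
\]
Hence
\[
[Y,Y]_+\otimes\wh Z_+\cong(\wh{Z+2Y})_\epsilon,\qquad
\epsilon=\frac{q(Y)^2\beta(Y,Z)\,q(Z)^{1/2}}{q(Z+2Y)^{1/2}} .
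\]
For the semion category, with non-trivial object $\sigma$ and $q(\sigma)=i$, the object $[\sigma,\sigma]_+$ exchanges $\wh\one_+$ with $\wh\one_-$ and fixes $\wh\sigma_\pm$. It follows that
\begin{gather*}
\wh\one_+\otimes\wh\one_+\cong[\one,\one]_+\oplus[\sigma,\sigma]_-,\qquad
\wh\sigma_+\otimes\wh\sigma_+\cong[\one,\one]_+\oplus[\sigma,\sigma]_+,\\
\wh\one_+\otimes\wh\sigma_+\cong[\one,\sigma].
\end{gather*}
So the gauged category has the fusion rules of a product of two Ising categories.

\end{document}
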